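\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
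\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Characterizing paraboloids]{Characterizing paraboloids by their projective automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded domains in complex projective space of dimension $d\geq 2$ whose projective automorphism group acts co-compactly. No regularity, convexity, or discreteness is assumed. These domains form a $(d-1)$-parameter family of homogeneous paraboloids, one of which is the unit ball. In quaternionic projective space we obtain the analogous classification under a condition at a single boundary point, or under convexity. We also show that Zimmer's characterization of the unit ball needs regularity only along the limit set.
\end{abstract}

\maketitle

\section{Introduction}

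Throughout, $\Kb$ denotes the complex numbers $\Cb$ or the quaternions $\Hb$. A \emph{proper domain} is a non-empty connected open set $\Omega\subset\Pb(\Kb^{d+1})$ whose closure misses some hyperplane. We write $\Aut(\Omega)$ for its stabilizer in $\PGL_{d+1}(\Kb)$. The \emph{limit set} $\Lc(\Omega)$ consists of the points of $\partial\Omega$ at which some $\Aut(\Omega)$-orbit in $\Omega$ accumulates. The basic example is the unit ball $\Bc$ of an affine chart.

Zimmer~\cite[Theorem 1.2]{Z2016} proved that if $\partial\Omega$ is a $C^1$ hypersurface and $\Lc(\Omega)$ spans $\Kb^{d+1}$, then $\Omega$ is projectively isomorphic to $\Bc$. In particular, this is so when $\partial\Omega$ is $C^1$ and $\Aut(\Omega)$ acts co-compactly. Our aim is to find out what happens when the regularity assumption is removed. The ball turns out to be one member of a family.

\begin{definition}
A \emph{paraboloid} is a domain projectively isomorphic to
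\[
\Pc_Q=\left\{[1:w:z] : w\in\Kb,\ z\in\Kb^{d-1},\ \Real(w)>Q(z)\right\},
\]
where $Q$ is a positive definite quadratic form on the \emph{real} vector space $\Kb^{d-1}$.
\end{definition}

Every paraboloid is a proper domain on which $\Aut(\Omega)$ acts transitively, but $\Pc_Q$ is isomorphic to $\Bc$ only when $Q$ is Hermitian (see Section~\ref{sec:examples}). Our main result says that over $\Cb$ there are no other co-compact examples.

\begin{theorem}\label{thm:complex}
Suppose $d\geq2$ and $\Omega\subset\Pb(\Cb^{d+1})$ is a proper domain. Then $\Aut(\Omega)$ acts co-compactly on $\Omega$ if and only if $\Omega$ is projectively isomorphic to
\[
\Big\{[1:w:z] : \Real(w)>\sum_{j=1}^{d-1}\big(\abs{z_j}^2+\beta_j\Real(z_j^2)\big)\Big\}
\]
for some $0\leq\beta_1\leq\dots\leq\beta_{d-1}<1$. The numbers $\beta_j$ are determined by $\Omega$.
\end{theorem}

\begin{remark}
The hypothesis $d\geq2$ is necessary, because of quasi-Fuchsian groups.
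\end{remark}

Our other results use a pointwise notion of regularity.

\begin{definition}\label{defn:C1}
We say $\partial\Omega$ is \emph{$C^1$ at $x$} if some affine chart has real affine coordinates $(s,t)$, centered at $x$ and with $s \in \Rb$, such that $\Omega$ agrees near $x$ with $\{s>F(t)\}$, where $F(0)=0$ and $\abs{F(t)-F(t')}=o(\norm{t-t'})$ as $t,t'\to0$. We call any positive multiple of $ds$ an \emph{inward conormal} at $x$.
\end{definition}

Call $x\in\Lc(\Omega)$ \emph{attracting} if there are $g_n\in\Aut(\Omega)$ with $g_nq\to x$ for every $q\in\Omega$. The next theorem contains Zimmer's.

\begin{theorem}\label{thm:local}
Suppose $\Omega\subset\Pb(\Kb^{d+1})$ is a proper domain, $\Lc(\Omega)$ spans $\Kb^{d+1}$, and one of the following holds:
\begin{enumerate}
\item $\partial\Omega$ is $C^1$ at each point of $\Lc(\Omega)$, or
\item $\partial\Omega$ is $C^1$ at one attracting point, and $\Aut(\Omega)$ fixes no point of $\partial\Omega$.
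\end{enumerate}
Then $\Omega$ is projectively isomorphic to $\Bc$.
\end{theorem}

\begin{remark}
The boundary of a paraboloid is real analytic away from one point, and at that point it lies between two tangent spheres. So in (1) we cannot replace ``$C^1$'' by ``differentiable'' at even a single point, and in (2) the condition on fixed points cannot be dropped.
\end{remark}

A \emph{disc} will mean a non-empty connected open subset of a $\Kb$-projective line.

\begin{theorem}\label{thm:quat}
Suppose $d\geq2$, $\Omega\subset\Pb(\Hb^{d+1})$ is a proper domain, and $\Aut(\Omega)$ acts co-compactly on $\Omega$. Then the following are equivalent:
\begin{enumerate}
\item $\partial\Omega$ is $C^1$ at some point which lies on no disc contained in $\partial\Omega$,
\item $\Omega$ is a convex subset of some affine chart,
\item $\Omega$ is a paraboloid.
\end{enumerate}
\end{theorem}

We do not know whether these conditions hold automatically, as they do over $\Cb$. Finally, the ball can be singled out among the paraboloids.

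\begin{corollary}\label{cor:ball}
Suppose $d\geq 2$ and $\Omega$ is a bounded convex domain in an affine chart of $\Pb(\Kb^{d+1})$. If $\Aut(\Omega)$ acts co-compactly on $\Omega$, then $\Omega$ is projectively isomorphic to $\Bc$.
\end{corollary}

\section{Some prior results}

A proper domain is \emph{divisible} if a discrete subgroup of $\Aut(\Omega)$ acts co-compactly on it. Over $\Cb$ and $\Hb$, the earlier classification results known to us assume divisibility or a $C^1$ boundary. Each assumption excludes every paraboloid except the ball.

\subsection{The complex projective setting}

Cano and Seade~\cite{CS2014} showed that a divisible proper domain in $\Pb(\Cb^3)$ is a ball. Zimmer~\cite[Section 2]{Z2018} asked about higher dimensions. In fact the following can be deduced from the work of Kobayashi--Ochiai~\cite{KO1980} and Mok--Yeung~\cite{MY1993} on holomorphic projective connections.

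\begin{theorem}\label{thm:divisible}
Suppose $d\geq2$ and $\Omega\subset\Pb(\Cb^{d+1})$ is a divisible proper domain. Then $\Omega$ is projectively isomorphic to $\Bc$.
\end{theorem}

Galiay and Tholozan have announced the corresponding statement for all complex Nagano spaces, see~\cite[Section 1.4]{G2026}. We claim no novelty for Theorem~\ref{thm:divisible}, but include a short proof in the appendix. The new content of Theorem~\ref{thm:complex} is the case where no discrete co-compact group is given, which is where the other paraboloids occur.

The hypersurfaces $\Real(w)=Q(z)$ in $\Cb^d$ are familiar local models in the projective geometry of real hypersurfaces. See Barrett~\cite[Section 5]{B2016}, who also describes local characterizations of them in $\Cb^2$ due to Bolt and Hammond.

\subsection{Other flag manifolds}

Zimmer~\cite[Conjecture 2.6]{Z2018} conjectured that, outside of real projective space, a divisible domain which is bounded and convex in an affine chart is homogeneous. This holds in complex flag manifolds by Frankel~\cite{F1989}, and in the Grassmannian of $p$-planes in $\Rb^{2p}$ by van Limbeek and Zimmer~\cite{vLZ2019}. Corollary~\ref{cor:ball} proves it for $\Pb(\Hb^{d+1})$, $d\geq2$.

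Galiay~\cite{G2024} proved that a proper domain with $\Lc(\Omega)=\partial\Omega$ in a Shilov boundary of tube type is symmetric. She conjectured~\cite[Section 1.4]{G2026} that in every irreducible Nagano space, other than real projective space and the sphere, such a domain is a realization of the non-compact dual symmetric space. In $\Pb(\Kb^{d+1})$ these realizations are the balls, so the paraboloids show that this conjecture needs to be modified.

\subsection{The real projective setting}

Over $\Rb$ every positive definite paraboloid is a ball, while there are many non-homogeneous divisible domains. The closest analogue of Theorem~\ref{thm:complex} is affine: Jo~\cite{J2003} proved that a strictly convex domain in $\Rb^d$ with a co-compact group of \emph{affine} automorphisms is a paraboloid.

\subsection{Methods}

We work with groups of transvections, called root groups below. In~\cite{Z2016} these are constructed from bi-proximal automorphisms and a $C^1$ boundary. Here we obtain one from a single regular point or, over $\Cb$, from the mere non-discreteness of $\Aut(\Omega)$. The latter step uses Bony's invariance principle~\cite{B1969}. We then show that two root groups force $\Omega$ to be a ball, and that exactly one forces it to be a paraboloid. That last argument uses rescaling in the manner of Benz\'ecri~\cite{B1960} and Frankel~\cite{F1989}. Like Jo's proof, it ends by showing that the boundary is affinely homogeneous.

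\section{Preliminaries}

\subsection{Notations}

Let $V=\Kb^{d+1}$, with scalars acting on the right, and let $V^*$ be its dual, with scalars acting on the left. We identify subspaces of $V$ with their projectivizations. Let $\Kb_P=\{a\in\Kb:\Real(a)=0\}$. For $y\in V$, $a\in\Kb$, and $\phi\in V^*$, we write $ya\phi$ for the endomorphism $v\mapsto ya\phi(v)$. Recall that every real linear functional on a $\Kb$-vector space is the real part of a unique $\Kb$-linear one.

From now on $\Omega\subset\Pb(V)$ is a proper domain. We use one result of~\cite[Section 4]{Z2016}: \emph{the group $\Aut(\Omega)$ is closed in $\PGL_{d+1}(\Kb)$ and acts properly on $\Omega$.}

\subsection{The dual set}

Let
\[
\Omega^*=\{f\in V^*:\ker f\cap\Omega=\emptyset\},\qquad \Omega^*_\circ=\{f\in V^*:\ker f\cap\overline\Omega=\emptyset\}.
\]
The set $\Omega^*_\circ$ is open and non-empty. If $f\in\Omega_\circ^*$, there is a $C$ such that $\norm{v}\leq C\abs{f(v)}$ whenever $[v]\in\Omega$. If $f\in\Omega^*$ vanishes at $x\in\partial\Omega$, we say that $f$, or $\ker f$, \emph{supports $\Omega$ at $x$}.

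\begin{observation}\label{obs:closed}
\
\begin{enumerate}
\item If $f_n\to f\neq0$ in $V^*$ and no $f_n$ has a zero in an open set $O\subset\Pb(V)$, then $f$ has no zero in $O$.
\item If $h_n\to h$ in $\PGL_{d+1}(\Kb)$ and each $h_n$ maps an open set $O$ into $\Omega$, then $h(O)\subset\Omega$.
\end{enumerate}
\end{observation}

\begin{proof}
If $f(v)=0$ and $f(e)=1$, then $v-ef_n(e)^{-1}f_n(v)$ is a zero of $f_n$ converging to $v$. This gives (1). For (2), if $q\in O$ then $h_n^{-1}hq\in O$ for large $n$.
\end{proof}

\section{Limits of automorphisms}

Suppose $g_n\in\Aut(\Omega)$, $p_n\to p\in\Omega$, and $g_np_n\to x\in\partial\Omega$. Choose lifts $\wh g_n$ of norm one and let $\epsilon_n=\|\wh g_n^{-1}\|^{-1}$. After passing to a subsequence,
\[
\wh g_n\to T\quad\text{and}\quad\epsilon_n\wh g_n^{-1}\to T'
\]
for non-zero endomorphisms $T,T'$. We call $(T,T')$ a \emph{limit pair at $x$}. Limit pairs exist at every point of $\Lc(\Omega)$. If $G\leq\Aut(\Omega)$ acts co-compactly, they exist at every point of $\partial\Omega$, with $g_n\in G$. The next proposition is what remains of~\cite[Section 5]{Z2016} when no regularity is assumed.

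\begin{proposition}\label{prop:limits}
Suppose $(T,T')$ is a limit pair at $x$. Then:
\begin{enumerate}
\item $\ker T$ and $\ker T'$ miss $\Omega$. Hence $g_n\to T$ and $g_n^{-1}\to T'$ locally uniformly on $\Omega$, and $Tp=x$.
\item $\epsilon_n\to0$, $TT'=T'T=0$, and $T(\Omega),T'(\Omega)\subset\Lc(\Omega)$.
\item Either $T$ has rank one, or $x$ lies on a disc contained in $\partial\Omega$.
\item Some $f$ supports $\Omega$ at $x$. If $\ker f$ is the only supporting hyperplane at $x$, then $T'=yf$ for some non-zero $y\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Observation~\ref{obs:closed}, $fT$ and $fT'$ lie in $\Omega^*\cup\{0\}$ for every $f\in\Omega^*$. Since $\Omega^*$ spans $V^*$, each of them is non-zero for some $f$. This gives (1).

If $T$ were invertible, it would define an element of $\Aut(\Omega)$ sending $p$ to $x$. So $T$ is singular. Since $TT'=T'T$ is the scalar $\lim\epsilon_n$, this limit is zero. Then $T(\Omega)\subset\overline\Omega\cap\ker T'\subset\partial\Omega$, and likewise for $T'$. This gives (2). Part (3) follows because $T(\Omega)$ is open in $\Pb(\im T)$.

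Finally, each non-zero $f'T'$ with $f'\in\Omega^*$ supports $\Omega$ at $x$, because $T'T=0$. If all of these have kernel $\ker f$, then $T'$ vanishes on $\ker f$.
\end{proof}

In particular, if $\Aut(\Omega)$ acts co-compactly, then $\Lc(\Omega)=\partial\Omega$, this set spans $V$, and every boundary point has a supporting hyperplane (compare~\cite{Z2018}).

\section{The structure of root groups}

\begin{definition}
A \emph{root group} is a subgroup of $\PGL_{d+1}(\Kb)$ of the form
\[
U(y,\phi)=\{[1+ya\phi]:a\in\Kb_P\},
\]
where $y\in V$ and $\phi\in V^*$ are non-zero and $\phi(y)=0$. Its \emph{center} is $[y]$ and its \emph{axis} is $\ker\phi$.
\end{definition}

The center and axis depend only on the group. Also $U(y\lambda,t\bar\lambda\phi)=U(y,\phi)$ for non-zero $\lambda\in\Kb$ and $t\in\Rb$. The goal of this section is the following.

\begin{theorem}\label{thm:two}
Suppose $\Lc(\Omega)$ spans $V$ and $\Aut(\Omega)$ contains two distinct root groups. Then $\Omega$ is projectively isomorphic to $\Bc$, and all root groups in $\Aut(\Omega)$ are conjugate in $\Aut(\Omega)$.
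\end{theorem}

\begin{lemma}\label{lem:one}
Suppose $U(y,\phi)\leq\Aut(\Omega)$. Then $\phi\in\Omega^*$ and $[y]\in\partial\Omega$. If $f\in\Omega^*$ and $f(y)=1$, then $\Real\big(f(v)\phi(v)^{-1}\big)$ is non-zero and of constant sign for $[v]\in\Omega$.
\end{lemma}

\begin{proof}
Such an $f$ exists, and $f+a\phi=f\circ(1+ya\phi)\in\Omega^*$ for all $a\in\Kb_P$. Letting $a\to\infty$ shows that $\phi\in\Omega^*$. Orbits of $U(y,\phi)$ in $\Omega$ then accumulate at $[y]\in\ker\phi$, so $[y]\in\partial\Omega$. The last claim holds because $f(v)+a\phi(v)\neq0$ for all $a\in\Kb_P$, and $\Omega$ is connected.
\end{proof}

\begin{lemma}\label{lem:opposite}
Suppose $U(y,\phi)$ and $U(y',\phi')$ are distinct root groups in $\Aut(\Omega)$. Then $\phi(y')\phi'(y)$ is a non-zero real number.
\end{lemma}

\begin{proof}
First suppose that $\phi(y')=\phi'(y)=0$. Then for $f\in\Omega^*_\circ$, $[v]\in\Omega$, and $a,b\in\Kb_P$,
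\[
f(v)+f(y)a\phi(v)+f(y')b\phi'(v)\neq0.
\]
So the real hyperplanes $f(y)\Kb_P\phi(v)$ and $f(y')\Kb_P\phi'(v)$ of $\Kb$ coincide. Hence their normals $f(y)\phi(v)$ and $f(y')\phi'(v)$ are linearly dependent over $\Rb$. This is a polynomial condition, so it holds for all $f\in V^*$ and $v\in V$. Varying $f$ shows that $[y]=[y']$, and we may assume $y=y'$. Varying $v$ then shows that $\phi'\in\Rb\phi$. So the two groups are equal, a contradiction.

The conclusion of the lemma is symmetric in the two groups and does not depend on the pairs representing them. So we may assume $\phi'(y)=1$. Let $\beta=\phi(y')$. By Lemma~\ref{lem:one}, the function $\omega=\phi(v)\phi'(v)^{-1}$ has nowhere vanishing real part on $\Omega$. The map $1+y'b\phi'$ changes $\omega$ to $\omega+\beta b$. Hence $\Real(\beta b)=0$ for all $b\in\Kb_P$, and $\beta$ is real.

Suppose $\beta=0$. Then the commutator of $1+y'b\phi'$ and $1+ya\phi$ is $1+y'ba\phi$. Therefore $[1+y'(b\phi'+c\phi)]\in\Aut(\Omega)$ for all $b\in\Kb_P$ and $c\in\Rb$. For $[v]\in\Omega$ we have $\Kb_P\phi'(v)+\Rb\phi(v)=\Kb$, since $\Real(\omega)\neq0$. So $\overline\Omega$ contains the projective line through $[v]$ and $[y']$. This is impossible, because a line meets every hyperplane.
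\end{proof}

Let $h$ be a Hermitian form on $V$, linear in the second variable, with radical $Z$. Let $W$ be a complement of $Z$. Call $(h,W)$ \emph{admissible} if $h|_W$ has one positive and $m\geq1$ negative directions, and
\[
U_y:=U(y,h(y,\cdot))\leq\Aut(\Omega)
\]
for every isotropic $y\in W\setminus\{0\}$.

In this case let $G_W$ be the corresponding copy of $\SU(1,m)$ or $\Sp(1,m)$, acting trivially on $Z$. It is connected with simple Lie algebra, and the Lie algebras of the $U_y$ span a non-zero ideal. So $G_W$ preserves $\Omega$. Recall that $G_W$ is transitive on the isotropic lines of $W$, and on $\{w\in W:h(w,w)=c\}$ for each $c>0$.

\begin{lemma}\label{lem:form}
Suppose $\Aut(\Omega)$ contains two distinct root groups. Then there is an admissible pair $(h,W)$ such that every root group in $\Aut(\Omega)$ is one of the $U_y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:opposite} we can write the two groups as $U(y,\phi)$ and $U(y',\phi')$ with $\phi(y')=\phi'(y)=1$. Let $W=y\Kb+y'\Kb$ and
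\[
h(v,v')=\overline{\phi(v)}\phi'(v')+\overline{\phi'(v)}\phi(v').
\]
The given groups are $U_y$ and $U_{y'}$. The isotropic lines of $W$ are $[y]$ and the $U_y$-orbit of $[y']$. Since $U_y$ preserves $h$, the pair $(h,W)$ is admissible.

Now choose an admissible pair with $\dim W$ maximal, and suppose some root group $U(y',\phi')\leq\Aut(\Omega)$ is not one of the $U_y$. Write $y'=e+z$ with $e\in W$ and $z\in Z$. By Lemma~\ref{lem:opposite},
\begin{equation}\label{eq:real}
h(y,e)\phi'(y)\in\Rb\setminus\{0\}\quad\text{for all isotropic }y\in W\setminus\{0\}.
\end{equation}
So $e^\perp\cap W$ contains no isotropic line. Hence $c:=h(e,e)>0$, after possibly replacing $h$ by $-h$ when $m=1$. Apply~\eqref{eq:real} to $y=e+\xi\lambda$, where $\xi\in e^\perp\cap W$, $h(\xi,\xi)=-c$, and $\abs\lambda=1$. Varying $\lambda$ shows that $\phi'(\xi)=0$ and that $\phi'(e)$ is real and non-zero. After a real rescaling we thus have $\phi'=h(e,\cdot)+\psi$ with $\psi|_W=0$. Since $\phi'(y')=0$, we get $\psi(z)=-c$. Define
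\[
W'=W\oplus z\Kb,\qquad h'(v,v')=h(v,v')-c^{-1}\overline{\psi(v)}\psi(v').
\]
Then $h'$ has signature $(1,m+1)$ on $W'$, has radical $Z\cap\ker\psi$, and is $G_W$-invariant. Moreover $h'(y',\cdot)=\phi'$, and $h'(y,\cdot)=h(y,\cdot)$ for $y\in W$. The isotropic lines of $W'$ not contained in $W$ are the lines $[w+z]$ with $w\in W$ and $h(w,w)=c$. They form the $G_W$-orbit of $[y']$. So $(h',W')$ is admissible, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $(h,W)$ as in Lemma~\ref{lem:form}. The root groups in $\Aut(\Omega)$ are then conjugate under $G_W$. Their axes miss $\Omega$. They cover $\{h(v,v)=0\}$, and when $m\geq2$ they cover $\{h(v,v)\leq0\}$. So, after possibly changing the sign of $h$ when $m=1$, we have $h>0$ on $\Omega$. Since $G_W$ is transitive on the positive lines of $W$, it remains to show that $W=V$.

The subspace $W$ is the span of the centers, and $Z$ is the intersection of the axes. So $\Aut(\Omega)$ preserves $W$, $Z$, and the isotropic cone of $W$. Hence every automorphism has a lift preserving $h$. Fix $w_0\in W$ with $h(w_0,w_0)=1$ and let
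\[
D=\{z\in Z:[w_0+z]\in\Omega\}.
\]
By $G_W$-invariance, this open subset of $Z$ is non-empty and independent of $w_0$. So it is preserved by the lifts.

We claim that $D$ is bounded. Fix $f\in\Omega^*_\circ$. The set $\{f(w):w\in W,\ h(w,w)=1\}$ is connected and invariant under right multiplication by unit scalars. It is unbounded, since it contains $f(w_0)+f(y)\Kb_Ph(y,w_0)$ for any center $[y]$. So it contains all scalars of large absolute value. Hence $f$ is bounded on $D$, and the claim follows from $\norm{w_0+z}\leq C\abs{f(w_0+z)}$.

Thus the lifts and their inverses are uniformly bounded on $Z$. If $g_np\to x\in\partial\Omega$, then the norms of the lifts of $g_n$ on $W$ must tend to infinity. So any resulting limit pair has $\im T\subset W$, and $x\in\Pb(W)$. Since $\Lc(\Omega)$ spans, $W=V$.
\end{proof}

\section{Finding root groups}

\subsection{From regularity}

\begin{proposition}\label{prop:regular}
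Suppose $(T,T')$ is a limit pair at $x$. Suppose also that $T(\Omega)$ lies in an affine chart in which $\partial\Omega$ is $C^1$ at each point of $T(\Omega)$, with a common inward conormal $\nu$. Then $T'$ has rank one, and $\Aut(\Omega)$ contains a root group with center $\im T'$.
\end{proposition}

Notice that the hypothesis holds whenever $T$ has rank one and $\partial\Omega$ is $C^1$ at $x$.

\begin{proof}
Identify the chart with $\{f_0=1\}\subset V$. Let $f\in V^*$ be the functional which vanishes at $x$ and satisfies $\Real f=\nu$ on $\ker f_0$. A supporting hyperplane at $x$ must be parallel to $\ker\nu$, so it equals $\ker f$. By Proposition~\ref{prop:limits}, $T'=yf$ and $Ty=0$. So $\phi:=f_0T$ is non-zero and $\phi(y)=0$.

Fix $\eta\in\ker f_0$ with $f(\eta)=1$, and $a\in\Kb$ with $\Real(a)>0$. The map $\tau_n=1+\epsilon_n\eta af_0$ acts on the chart as translation by $\epsilon_n\eta a$, and $\nu(\eta a)>0$. By Definition~\ref{defn:C1}, each point of $T(\Omega)$ has a neighborhood in which short translations in the direction $\eta a$ take points of $\Omega$ to points of $\Omega$. If $O$ is open and relatively compact in $\Omega$, then finitely many of these neighborhoods cover $T(\overline O)$. So $\tau_ng_n(O)\subset\Omega$ for large $n$. On the other hand,
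\[
\wh g_n^{-1}\tau_n\wh g_n=1+(\epsilon_n\wh g_n^{-1}\eta)a(f_0\wh g_n)\longrightarrow1+ya\phi.
\]
By Observation~\ref{obs:closed}, $[1+ya\phi]$ maps $\Omega$ into itself. By the same observation this persists when $\Real(a)=0$. Hence $U(y,\phi)\leq\Aut(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:convex}
Suppose $\Omega$ is a convex subset of an affine chart and $\Lc(\Omega)=\partial\Omega$. Then $\Aut(\Omega)$ contains a root group.
\end{corollary}

\begin{proof}
Let $\{f_0=1\}$ be the chart, and let $x$ be a boundary point nearest to some point of $\Omega$. Then $\Omega$ has exactly one real supporting hyperplane $H$ at $x$. Let $(T,T')$ be a limit pair at $x$. Since $f_0T$ is non-zero, it lies in $\Omega^*$. So $T(\Omega)$ is an open subset of an affine subspace of the chart. A real supporting hyperplane at any point of $T(\Omega)$ therefore contains $T(\Omega)$, and so equals $H$. By upper semicontinuity of subdifferentials, the boundary of a convex domain is $C^1$ at each point where the real supporting hyperplane is unique. So Proposition~\ref{prop:regular} applies.
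\end{proof}

\subsection{From non-discreteness}

\begin{theorem}\label{thm:nondiscrete}
Suppose $\Kb=\Cb$, $\Lc(\Omega)=\partial\Omega$, and $\Aut(\Omega)$ is not discrete. Then $\Aut(\Omega)$ contains a root group.
\end{theorem}

\begin{proof}
Let $\mathfrak g\subset\mathfrak{sl}_{d+1}(\Cb)$ be the Lie algebra of $\Aut(\Omega)$, and fix a non-zero $X\in\mathfrak g$. Work in an affine chart where $\Omega$ is bounded. Call $x\in\partial\Omega$ a \emph{contact point} if it lies on the boundary of a Euclidean ball contained in $\Omega$. A supporting hyperplane at such a point exists by Proposition~\ref{prop:limits}. It is tangent to the ball, hence unique. Denote it by $\ker f_x$.

We claim that $f_xX$ is non-zero at $x$ for some contact point $x$. Suppose not. Fix $\zeta\in\Cb$ and let $Y$ be the vector field induced by $\zeta X$. At each contact point $x$, the vector $Y(x)$ is tangent to $\ker f_x$. We now use Bony's argument~\cite{B1969}. Let $\gamma$ be an integral curve of $Y$ in $\Omega$, and let $\delta(t)$ be the distance from $\gamma(t)$ to $\partial\Omega$. Suppose the Lipschitz function $\delta$ is differentiable at $t$. Let $x$ be a boundary point nearest to $\gamma(t)$, and let $n$ be the unit vector from $x$ towards $\gamma(t)$. Since $\delta(s)\leq\norm{\gamma(s)-x}$ with equality at $s=t$,
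\[
\delta'(t)=\Real\langle n,Y(\gamma(t))\rangle=\Real\langle n,Y(\gamma(t))-Y(x)\rangle\geq-L\delta(t),
\]
where $L$ is a Lipschitz constant for $Y$ on $\overline\Omega$. So $\gamma$ never leaves $\Omega$. Thus for each $p\in\Omega$ the entire curve $\zeta\mapsto e^{\zeta X}p$ is bounded, and hence constant. Then $X=0$, a contradiction.

Fix $x$ as in the claim and a limit pair $(T,T')$ at $x$. By Proposition~\ref{prop:limits}, $T'=yf_x$ and $Ty=0$. Then $\mathfrak g$ contains
\[
\lim_{n\to\infty}\epsilon_n\wh g_n^{-1}X\wh g_n=T'XT=y\,(f_xXT).
\]
The functional $\phi=-if_xXT$ is non-zero since $x\in\Pb(\im T)$, and $\phi(y)=0$. Exponentiating gives $U(y,\phi)\leq\Aut(\Omega)$.
\end{proof}

\section{Rescaling with one root group}

\begin{theorem}\label{thm:unique}
Suppose $d\geq2$, $\Aut(\Omega)$ contains exactly one root group, and a closed subgroup $G\leq\Aut(\Omega)$ acts co-compactly on $\Omega$. Then $\Omega$ is a paraboloid and $G$ is not discrete.
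\end{theorem}

We keep these hypotheses for the rest of the section. Let $U=U(y,\phi)$ be the root group. Choose linear coordinates $(t,w,z)\in\Kb\times\Kb\times\Kb^{d-1}$ on $V$ such that $t=\phi$, $y=(0,1,0)$, and $w\in\Omega^*_\circ$. By Lemma~\ref{lem:one}, $\Omega$ lies in the chart $\Kb^d=\{[1:w:z]\}$. After possibly changing the sign of $\phi$, we have $\Real(w)>0$ on $\Omega$. The group $U$ consists of the translations of $w$ by $\Kb_P$. Applying $\norm{(1,w,z)}\leq C\abs w$ at points with $w$ real gives
\begin{equation}\label{eq:growth}
\Real(w)\geq C^{-1}\norm z\quad\text{on }\Omega.
\end{equation}

Every $g\in G$ normalizes $U$. So $g$ acts on $\Kb^d$ by a real affine map which permutes the \emph{vertical} lines $\Kb\times\{z\}$. On $\Kb\times\{0\}$ its linear part is a similarity preserving $\Kb_P$. Hence the linear part sends $(1,0)$ to $(\mu(g),0)$ for some non-zero $\mu(g)\in\Rb$.

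Let $D\subset\Kb^{d-1}$ be the projection of $\Omega$, and let $\Sigma=\partial\Omega\cap(\Kb\times D)$. A supporting hyperplane at a point of $\Sigma$ cannot contain the vertical line through that point. So it has the form $\{w=\ell(z)\}$ with $\ell$ a $\Kb$-affine function. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:side}
\Real(w-\ell(z))\text{ is non-zero and of constant sign on }\Omega.
\end{equation}

\begin{lemma}\label{lem:graph}
There is a function $F:D\to\Rb$ such that
\[
\Omega=\{z\in D,\ \Real(w)>F(z)\}\quad\text{and}\quad\Sigma=\{z\in D,\ \Real(w)=F(z)\}.
\]
At each point of $D$, the function $F$ is touched from below by a real affine function.
\end{lemma}

\begin{proof}
For $z\in D$ let $I_z=\{s\in\Rb:(s,z)\in\Omega\}\subset(0,\infty)$. Suppose some $I_{z_0}$ has a bounded component. Applying~\eqref{eq:side} at its two ends gives $\Real\ell_0(z)<\Real(w)<\Real\ell_1(z)$ on $\Omega$. Then
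\[
(w,z)\mapsto\frac{\operatorname{dist}(\Real(w),\partial I_z)}{\operatorname{diam}I_z}
\]
is a $G$-invariant function on $\Omega$ with a positive lower bound on each compact set. Its infimum is zero, which contradicts co-compactness.

So $I_z=(F(z),\infty)$ for some $F(z)$. Applying~\eqref{eq:side} at $(F(z_0),z_0)$ gives $\Real(w)\geq\Real\ell(z)$ on $\overline\Omega\cap\Kb^d$, with $\Real\ell(z_0)=F(z_0)$. The remaining claims follow.
\end{proof}

In particular $\mu(g)>0$ for all $g\in G$. The next lemma has no analogue over $\Rb$.

\begin{lemma}\label{lem:quadrant}
The closure of $E=\{[1:\omega:\zeta]:\Real(\omega)>0,\ \Real(\zeta)>0\}$ meets every line in $\Pb(\Kb^3)$.
\end{lemma}

\begin{proof}
The closure contains every point $[t:\omega:\zeta]$ with $t$ real and $t,\Real(\omega),\Real(\zeta)\geq0$. The solutions in $\Rb\times\Kb^2$ of the equation of a line form a real vector space of dimension at least three. So the map $(t,\Real(\omega),\Real(\zeta))$ from this space to $\Rb^3$ has a kernel or is onto. Either way we find a point of $\overline E$ on the line.
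\end{proof}

\begin{lemma}\label{lem:nodisc}
No point of $\Sigma$ lies on a disc contained in $\partial\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are $x\in\Sigma$ and a non-zero $\xi\in\Kb^d$ with $x+\xi\zeta\in\Sigma$ for $\abs\zeta<1$. By Lemma~\ref{lem:graph}, $\xi$ is not vertical. Define
\[
\iota(\omega,\zeta)=x+(\omega,0)+\xi\zeta.
\]
We regard $\iota$ also as a linear injection $\Kb^3\to V$, with coordinates $(t,\omega,\zeta)$ on $\Kb^3$. Let $w-\ell(z)$ support $\Omega$ at $x$. Its real part is non-negative on the disc and zero at the center, so $w-\ell(z)$ vanishes on the disc. Thus the functionals $t$ and $\omega$ are pull-backs by $\iota$ of elements of $\Omega^*$.

We first rescale $\iota$. For $s>0$ let $r(s)$ be the largest $r$ such that $\iota(s,\zeta)\in\Omega$ whenever $\abs\zeta<r$. By Lemma~\ref{lem:graph} and~\eqref{eq:growth}, $r$ is non-decreasing and $1\leq r(s)<\infty$. Let $r_0=\lim_{s\to0}r(s)$. Then $\iota(\omega,\zeta)\in\Omega$ whenever $\Real(\omega)>0$ and $\abs\zeta<r_0$. Choose positive numbers $s_n,\delta_n\to0$ with
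\[
\sigma_n:=(r(s_n)-r_0)/\delta_n\to0,
\]
and unit scalars $u_n$ with $\iota(s_n,u_nr(s_n))\in\partial\Omega$. Let
\[
\iota_n(\omega,\zeta)=\iota\big(s_n\omega,\ u_n(r_0-\delta_n\zeta)\big).
\]
Each compact subset of $E$ is mapped into $\Omega$ by $\iota_n$ for large $n$, while $\iota_n(1,-\sigma_n)\in\partial\Omega$.

Pull back by $\iota_n$ a supporting functional at $\iota_n(1,-\sigma_n)$, normalize it, and pass to a limit $\psi\neq0$. Then $\psi$ vanishes at $[1:1:0]$. By Observation~\ref{obs:closed} it does not vanish at $[1:1:1]\in E$. Hence $t,\omega,\psi$ is a basis of $(\Kb^3)^*$, and each of its members has the form
\begin{equation}\label{eq:chi}
\chi=\lim_{n\to\infty}f_n\iota_n\quad\text{with }f_n\in\Omega^*.
\end{equation}

Now we use co-compactness. After passing to a subsequence, there are $g_n\in G$ with $g_n\iota_n(1,1)\to p\in\Omega$, and $J_n=\wh g_n\iota_n/\norm{\wh g_n\iota_n}$ converges to a non-zero linear map $J:\Kb^3\to V$. Pick $f\in\Omega^*_\circ$ with $fJ\neq0$. By Observation~\ref{obs:closed}, $fJ$ has no zero in $E$. So $\ker J$ misses $E$, $J(E)\subset\overline\Omega$, and $J[1:1:1]=p$.

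We claim that $J$ is injective. Let $\chi\neq0$ be as in~\eqref{eq:chi}. Let $f_n'\in\Omega^*$ be the positive multiple of $f_n\wh g_n^{-1}$ of norm one, and pass to a limit $f'\in\Omega^*$. Since $f'$ does not vanish at $p$, we have $f'J\neq0$. Since $f_n'J_n$ is a positive multiple of $f_n\iota_n$, it follows that $f'J$ is a positive multiple of $\chi$. So $\ker J\subset\ker\chi$. Taking $\chi=t,\omega,\psi$ proves the claim.

Therefore $J(\overline E)\subset\overline\Omega$, and the line $\ker(fJ)$ misses $\overline E$. This contradicts Lemma~\ref{lem:quadrant}.
\end{proof}

\begin{lemma}\label{lem:contraction}
We have $D=\Kb^{d-1}$, the function $F$ is convex, and every $G$-orbit in $\Sigma$ is dense in $\Sigma$. Moreover, some $g\in G$ is a strict contraction of $\Kb^d$ with fixed point in $\Sigma$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$, and take a limit pair $(T,T')$ at $x$ coming from $g_n\in G$. By Lemma~\ref{lem:nodisc} and Proposition~\ref{prop:limits}, $T$ has rank one. Now $\phi T$ is a multiple of $\phi$, and it is non-zero because $x\in\Kb^d$. So $\ker T=\ker\phi$. Thus the affine maps $g_n$ converge on all of $\Kb^d$ to the constant map $x$. This shows that orbits are dense.

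For large $n$, the map $g=g_n$ is a strict contraction whose fixed point is close to $x$, and so lies over $D$. This point is a limit of a $g$-orbit in $\Omega$, and it is not in $\Omega$ since the action is proper. So it lies in $\Sigma$. The affine map of $\Kb^{d-1}$ induced by $g$ preserves $D$, and its iterates converge to a point of $D$. Hence $D=\Kb^{d-1}$. By Lemma~\ref{lem:graph}, $F$ is a supremum of affine functions.
\end{proof}

Fix such a contraction $g$, and translate the chart so that its fixed point is $0$. Then $g$ is real linear and $F(0)=0$.

\begin{lemma}\label{lem:transitive}
The group $G$ acts transitively on $\Sigma$, and $F$ is $C^\infty$.
\end{lemma}

\begin{proof}
The orbit map $k\mapsto k(0)$ on the Lie group $G$ has constant rank. So there is an open neighborhood $N$ of the identity such that $M=N\cdot0$ is an embedded submanifold of $\Kb^d$ and the map $N\to M$ is open. The image of $N\cap gNg^{-1}$ is a neighborhood of $0$ in $M$ and is contained in $gM$. So there is a small open ball $B$ about $0$ such that
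\[
M\cap B\text{ is closed in }B,\qquad gB\subset B,\qquad g^{-1}(M\cap B)\subset M.
\]

Let $h\in G$ and $h_n=g^nhg^{-n}$. Since $g^{-n}(1,0)=(\mu(g)^{-n},0)$,
\[
h_n(1,0)=g^nh(0)+(\mu(h),0)\longrightarrow(\mu(h),0)\in\Omega.
\]
The action is proper, so a subsequence of $h_n$ converges to some $h_\infty\in G$. Since $h_n(0)=g^nh(0)\to0$, this element fixes $0$. Hence
\[
g^nh(0)=h_nh_\infty^{-1}(0)\in M
\]
for some $n$. If $h(0)\in B$, then all the points $g^jh(0)$ with $j\geq0$ lie in $B$, and descending induction on $j$ gives $h(0)\in M$.

Thus $(G\cdot0)\cap B=M\cap B$. This set is both closed and dense in $\Sigma\cap B$, so it equals $\Sigma\cap B$. Applying powers of $g^{-1}$ shows that $\Sigma=G\cdot0$ and that $\Sigma$ is a smooth submanifold. Since $F$ is locally Lipschitz, $(1,0)$ is nowhere tangent to $\Sigma$. So $F$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
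By Lemma~\ref{lem:transitive}, $G$ is uncountable and so is not discrete.

By~\eqref{eq:growth}, $F$ grows at least linearly, so the image of $\nabla F$ contains a ball. By Sard's theorem the Hessian of $F$ is non-degenerate at some point. Non-degeneracy is preserved by the action of $G$, so the Hessian is positive definite at $0$. Let $Q(z)=\frac12\operatorname{Hess}(F)_0(z,z)$.

After subtracting a $\Kb$-linear function of $z$ from $w$, we may assume $dF_0=0$. Then $g$ preserves the tangent hyperplane $\{\Real(w)=0\}$, so it multiplies $\Real(w)$ by $\mu(g)$. Let $A$ be the real linear map of $\Kb^{d-1}$ induced by $g$. Then $F\circ A=\mu(g)F$, and hence $Q\circ A=\mu(g)Q$. Since $A^n\to0$, for $z\neq0$ we have
\[
\frac{F(z)}{Q(z)}=\frac{F(A^nz)}{Q(A^nz)}\longrightarrow1.
\]
So $F=Q$ and $\Omega=\Pc_Q$.
\end{proof}

\section{The examples}\label{sec:examples}

\begin{proposition}\label{prop:examples}
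Suppose $d\geq2$ and $Q,Q'$ are positive definite real quadratic forms on $\Kb^{d-1}$.
\begin{enumerate}
\item $\Pc_Q$ is a proper domain on which $\Aut(\Pc_Q)$ acts transitively.
\item $\Pc_Q$ and $\Pc_{Q'}$ are projectively isomorphic if and only if $Q(z)=Q'(Az\lambda)$ for some $A\in\GL_{d-1}(\Kb)$ and non-zero $\lambda\in\Kb$. In particular, $\Pc_Q$ is isomorphic to $\Bc$ if and only if $Q$ is Hermitian.
\item If $Q$ is not Hermitian, then $\Pc_Q$ is not divisible.
\end{enumerate}
\end{proposition}

\begin{proof}
When $Q$ is Hermitian, $\Pc_Q$ is the set of positive lines for a Hermitian form of signature $(1,d)$, so it is isomorphic to $\Bc$. In general
\begin{equation}\label{eq:squeeze}
\Pc_{C\norm{\cdot}^2}\subset\Pc_Q\subset\Pc_{c\norm{\cdot}^2}
\end{equation}
for some $0<c<C$. So $\Pc_Q$ is proper, and its only boundary point at infinity is $[0:1:0]$.

For $b\in\Kb^{d-1}$ let $\ell_b$ be the $\Kb$-linear functional with $\Real\ell_b(z)=Q(z+b)-Q(z)-Q(b)$. The projective maps
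\[
(w,z)\mapsto(w+\ell_b(z)+Q(b)+a,\ z+b),\qquad(w,z)\mapsto(s^2w,sz),
\]
with $a\in\Kb_P$ and $s>0$, preserve $\Pc_Q$. They generate a group which is transitive on $\Pc_Q$ and on $\partial\Pc_Q\cap\Kb^d$. This proves (1).

Let $U$ be the root group of translations of $w$ by $\Kb_P$. By Theorem~\ref{thm:two}, every root group in $\Aut(\Pc_{Q'})$ is conjugate to $U$ in that group. So if there is an isomorphism $\Pc_Q\to\Pc_{Q'}$, there is one which normalizes $U$ and fixes the origin. It preserves the center and axis of $U$, and the supporting hyperplane $\{w=0\}$ at the origin. Hence it has the form
\[
(w,z)\mapsto(\lambda'w\lambda,\ Az\lambda),
\]
and it multiplies $\Real(w)$ by some $\mu>0$. Then $Q'(Az\lambda)=\mu Q(z)$, and $\mu$ can be absorbed into $A$. Conversely, if $Q(z)=Q'(Az\lambda)$, then the displayed map with $\lambda'=\lambda^{-1}$ is an isomorphism. This proves (2).

If $Q$ is not Hermitian, then by (2) and Theorem~\ref{thm:two}, $U$ is the only root group in $\Aut(\Pc_Q)$. So (3) follows from Theorem~\ref{thm:unique}.
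\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

Assume (1). Let $x\in\Lc(\Omega)$ and let $(T,T')$ be a limit pair at $x$. Since $\partial\Omega$ is $C^1$ at $x$, the supporting hyperplane there is unique. By Proposition~\ref{prop:limits}, $T'$ has rank one and its image is a point $x'\in\Lc(\Omega)$. Now $(T',T)$ is a limit pair at $x'$, and $\partial\Omega$ is $C^1$ at $x'$. Proposition~\ref{prop:regular} gives a root group with center $\im T=x$. So every point of $\Lc(\Omega)$ is a center, and Theorem~\ref{thm:two} applies.

Assume (2). At the attracting point there is a limit pair with $T$ of rank one. So $\Aut(\Omega)$ contains a root group by Proposition~\ref{prop:regular}. Its center lies in $\partial\Omega$ and is moved by some automorphism. Conjugating gives a second root group, and again Theorem~\ref{thm:two} applies. \qed

\section{Proofs of Theorems~\ref{thm:complex} and~\ref{thm:quat}}

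Suppose $d\geq2$ and $\Aut(\Omega)$ acts co-compactly on $\Omega$. Then $\Lc(\Omega)=\partial\Omega$. By Theorems~\ref{thm:two} and~\ref{thm:unique}, $\Omega$ is a paraboloid as soon as $\Aut(\Omega)$ contains a root group.

\subsection{The complex case}

If $\Aut(\Omega)$ were discrete, then $\Omega$ would be a ball by Theorem~\ref{thm:divisible}, which is absurd. So by Theorem~\ref{thm:nondiscrete}, $\Aut(\Omega)$ contains a root group, and $\Omega$ is isomorphic to some $\Pc_Q$.

The form $Q$ is uniquely the sum of a positive definite Hermitian form and the real part of a complex quadratic form. By the Takagi factorization there are complex linear coordinates in which
\[
Q(z)=\sum_{j=1}^{d-1}\big(\abs{z_j}^2+\beta_j\Real(z_j^2)\big),\qquad0\leq\beta_1\leq\dots\leq\beta_{d-1}.
\]
The $\beta_j$ are the singular values of the complex quadratic form with respect to the Hermitian form, so they are invariant under $\GL_{d-1}(\Cb)$. Also $Q$ is positive definite exactly when $\beta_{d-1}<1$. The converse and the uniqueness statement now follow from Proposition~\ref{prop:examples}. \qed

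\subsection{The quaternionic case}

Suppose (1) holds at $x$. By Proposition~\ref{prop:limits}, a limit pair at $x$ has $T$ of rank one, so Proposition~\ref{prop:regular} gives a root group. If (2) holds, Corollary~\ref{cor:convex} gives a root group. So each of (1) and (2) implies (3). Conversely, $\Pc_Q$ is convex, and $\partial\Pc_Q\cap\Hb^d$ is smooth and contains no disc. \qed

\subsection{Proof of Corollary~\ref{cor:ball}}

By the two theorems just proved, $\Omega$ is a paraboloid. So its boundary is smooth away from one point, and by~\eqref{eq:squeeze} that point lies on the boundary of a smoothly bounded subdomain of $\Omega$. Hence, in the chart where $\Omega$ is bounded and convex, each boundary point has a unique real supporting hyperplane. So $\partial\Omega$ is $C^1$ at every point, and Theorem~\ref{thm:local} applies. \qed

\appendix

\section{Divisible domains}

Here we prove Theorem~\ref{thm:divisible}. The use of the K\"ahler--Einstein metric goes back to~\cite{KO1980}, and the second integration by parts takes the place of the uniqueness theorem of~\cite{MY1993}.

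Let $\Lambda\leq\Aut(\Omega)$ be discrete and co-compact. It is finitely generated, so by Selberg's lemma we may assume it is torsion free. Then $M=\Lambda\backslash\Omega$ is a compact complex manifold, and the Bergman kernel of $\Omega$ shows that $c_1(M)<0$. By the theorem of Aubin and Yau~\cite{A1976,Y1978}, such a manifold has a K\"ahler metric $g$ with $\operatorname{Ric}_{i\bar j}=-(d+1)g_{i\bar j}$. Lift $g$ to $\Omega$, and in any affine chart put
\[
\rho=\frac1{d+1}\log\det(g_{i\bar j}),\qquad u=e^{-\rho},\qquad S_{ij}=-\frac{u_{ij}}u=\rho_{ij}-\rho_i\rho_j.
\]
Then $g_{i\bar j}=\rho_{i\bar j}$. A projective change of coordinates with denominator $\ell$ multiplies $u$, and also $u_{ij}dz^idz^j$, by the same constant multiple of $\abs\ell^{-2}$. So $S$ is a tensor on $M$. Define a tensor $A$ by $\partial_{\bar l}S_{ij}=g_{k\bar l}A^k_{ij}$. In terms of the Christoffel symbols of $g$,
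\[
A^k_{ij}=\Gamma^k_{ij}-\delta^k_i\rho_j-\delta^k_j\rho_i.
\]

Up to sign, $\partial_{\bar l}A^k_{ij}$ is the curvature tensor plus a parallel tensor. The Ricci tensor is parallel, so the second Bianchi identity gives $g^{m\bar l}\nabla_m\nabla_{\bar l}A=0$. Pairing with $A$ and integrating over $M$ shows that $A$ is holomorphic. Hence so is $B_{ij}=A^k_{ip}A^p_{kj}$.

Next we claim that
\begin{equation}\label{eq:div}
\nabla_kA^k_{ij}=(d-1)S_{ij}-B_{ij}.
\end{equation}
To check this at a point, choose an affine chart with $d\rho=0$ there, so that $\Gamma=A$ at the point. We have $\Gamma^k_{kj}=(d+1)\rho_j$ identically, and the $(2,0)$-part of the curvature vanishes. So $\partial_k\Gamma^k_{ij}=(d+1)\rho_{ij}+B_{ij}$ at the point. Therefore
\[
\nabla_kA^k_{ij}=\partial_k\Gamma^k_{ij}-2\rho_{ij}-2B_{ij}=(d-1)S_{ij}-B_{ij}.
\]

Since $d\geq2$, we can define $S'=S-B/(d-1)$. As $B$ is holomorphic, $\nabla_{\bar l}S'_{ij}=g_{k\bar l}A^k_{ij}$, and~\eqref{eq:div} becomes $g^{m\bar l}\nabla_m\nabla_{\bar l}S'=(d-1)S'$. Pairing with $S'$ and integrating gives
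\[
\int_M\Big(\abs A^2+(d-1)\abs{S'}^2\Big)=0.
\]
So $A=0$ and $S=0$.

Thus $u_{ij}=0$ in a chart containing $\Omega$. Since $u$ is real, $u(z)=h((1,z),(1,z))$ for a Hermitian form $h$ on $\Cb^{d+1}$. Since $u>0$ and $-\log u$ is strictly plurisubharmonic, $h$ has signature $(1,d)$. So $\Omega$ is contained in the ball $\{h>0\}$, and $g$ is the restriction of the hyperbolic metric of that ball. As $g$ is complete on $\Omega$, the two domains are equal. \qed

\end{document}
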